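\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\0}{\emptyset}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\da}{\delta}
\newcommand{\vp}{\varphi}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Ind}{\operatorname{Ind}}

\begin{document}

\title[Fixed points in non-invariant continua]{A short proof of the fixed point
theorem for non-invariant plane continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a positively oriented map of the plane strongly scrambles the boundary of a
non-separating continuum $X$, then it fixes a point of $X$. We give a short
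proof of this theorem of Blokh and Oversteegen which uses only elementary
properties of the argument of a complex function. Invariant continua need no
separate treatment. We then deduce from the same lemmas their second theorem,
which forces $X$ to be a point under certain conditions at its fixed points.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\C$ is the plane, maps are continuous, and a continuum is a
non-empty compact connected subset of $\C$. It is \emph{non-separating} if its
complement is connected. The results discussed here grew out of the following
classical question.

\begin{prob}\label{fpt}
Must every map of a non-separating plane continuum into itself fix a point?
\end{prob}

Cartwright and Littlewood \cite{CL} gave a positive answer for restrictions of
orientation preserving homeomorphisms of $\C$, and Bell \cite{Be} for
restrictions of arbitrary homeomorphisms. Hamilton \cite{Ha} and Brown
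\cite{Br} found short proofs of the first result, but these rest on Brouwer's
theory of plane homeomorphisms and so require injectivity. The holomorphic case
was announced by Bell (see also Akis \cite{Ak}), and the case of
\emph{positively oriented} maps is due to Fokkink, Mayer, Oversteegen and
Tymchatyn \cite{FMOT}.

Blokh and Oversteegen \cite{BO} then allowed the image of the continuum $X$ to
leave $X$ along finitely many continua $Z_i$, subject to a condition on the
images of the sets $Z_i\cap X$. Their main results for plane maps are a fixed
point theorem \cite[Theorem 3.12]{BO} and a criterion for $X$ to be degenerate
\cite[Theorem 3.19]{BO}. These are Theorems~\ref{fixpt} and \ref{locrot} below,
and our purpose is to prove them more simply.

The only earlier proofs known to us are those in \cite{BO} and their revision
in \cite[Chapter 7]{BFMOT}. They depend on Bell's \emph{variation}, a count of
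crossings with an auxiliary triod, and on his formula ``index $=$ variation
$+\,1$'', proved in \cite{FMOT} by straightening the map and an induction.
Variation is defined only for arcs whose endpoints map into $X$. For this
reason the proof in \cite{BO} first quotes the invariant case, then locates a
suitable starting point by means of a theorem on confluent maps, and then merges
small arcs into long ones, which must be shown to move off themselves.

We use none of this. Instead we introduce one function $\al(y,w)$, the angle
swept out at $w$ as one travels inside $X\cup\bigcup Z_i$ from a base point to
$y$. It assigns an integer to every small crosscut, wherever the endpoints are
mapped, so nothing has to be merged in the proof of Theorem~\ref{fixpt}. It also
turns the index formula into a telescoping sum.

Several ideas are inherited. The plan of writing the index as $1$ plus
contributions of crosscuts is Bell's. Closing up a crosscut near $X$ to find the
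sign of its contribution comes from \cite{FMOT}, and the two cases in
Lemma~\ref{sign} are those of \cite[Lemma 3.11]{BO}. The count in
Theorem~\ref{locrot}, one unit for each fixed point, is also from \cite{BO}.
The use of continuous arguments on plane continua goes back to Borsuk and
Eilenberg \cite{Ei}.

\section{Preliminaries}

A \emph{disk} is a closed topological disk. For a continuum $M$, the
\emph{hull} $T(M)$ is the union of $M$ and its bounded complementary domains.
Simple closed curves are oriented counterclockwise.

An \emph{argument} of a non-vanishing complex function $g$ is a
\emph{continuous} real function $\theta$ with $g=|g|e^{i\theta}$. We write
$\Delta_\gamma(g)$ for the increment of an argument of $g$ along a path
$\gamma$. Three standard facts will be used.

\begin{enumerate}
\item[(A1)] On a connected set, two arguments of $g$ differ by a constant. On a
disk or a product of intervals, an argument exists.
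\item[(A2)] If $g$ is defined near a compact set, then an argument of $g$ on
that set extends to an argument on a neighborhood of it.
\item[(A3)] If $M$ is a non-separating continuum and $w\notin M$, then
$y\mapsto y-w$ has an argument on $M$.
\end{enumerate}

For (A2), extend $\theta$ by Tietze's theorem and add the principal argument of
$ge^{-i\theta}$. Fact (A3) is clear for large $|w|$, and follows in general by
moving $w$ in $\C\sm M$ and lifting the homotopy.

If a map $f$ has no fixed point on a simple closed curve $S$, its \emph{index}
on $S$ is $\Ind(f,S)=\frac1{2\pi}\Delta_S(f(z)-z)$. By (A1), the index is zero
when $T(S)$ contains no fixed point.

\begin{defn}
A map $f:\C\to\C$ is \emph{positively oriented} if $\Delta_S(f-w)>0$ whenever
$S$ is a simple closed curve and $w\in f(T(S))\sm f(S)$.
\end{defn}

For $w\notin f(T(S))$ this increment vanishes by (A1). Hence
\begin{equation}\label{pos}
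\Delta_S(f-w)\ge 0\quad\text{for all simple closed curves $S$ and all }
w\notin f(S).
\end{equation}
We need nothing else about positively oriented maps.

\begin{defn}
A \emph{link} of a continuum $M$ is a path $H$ with both ends in $M$ whose
remaining part $H^\circ$ is an open arc in $\C\sm M$. The ends may coincide; we
always regard $H$ as parameterized by an interval.

A \emph{frame} around $M$ consists of a disk $D$ with $M\subset\Int D$ and arcs
$\si_1,\dots,\si_N$, $N\ge2$, called \emph{spokes}. The spoke $\si_j$ starts at
a point $a_j\in M$, runs through $\Int D\sm M$, and ends at a point
$w_j\in\partial D$. The spokes are pairwise disjoint outside $M$, and
$w_1,\dots,w_N$ are in counterclockwise order, indices being taken modulo $N$.
Let $Q_j$ be the counterclockwise arc of $\partial D$ from $w_j$ to $w_{j+1}$.
The \emph{links of the frame} are the paths $H_j$ which go out along $\si_j$,
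follow $Q_j$, and return along $\si_{j+1}$.
\end{defn}

\begin{lem}\label{frame}
Let $M$ be a continuum, $G\supset T(M)$ an open set, and $\da>0$. Then there is
a frame around $M$ with $D\subset G$ whose links have diameter less than $\da$.
\end{lem}

\begin{proof}
Tile the plane by closed regular hexagons of diameter less than $\da/2$, and let
$P$ be the union of those which meet $M$. Then $P$ is connected and
$M\subset\Int P$. Only three hexagons meet at a vertex, so $\partial P$ consists
of disjoint simple closed polygons, and $D=T(P)$ is a disk bounded by one of
them.

In each hexagon $h$ of $P$ choose a point $x_h\in M$. Every edge of $\partial D$
misses $M$ and belongs to one such $h$. From its midpoint, go straight towards
$x_h$ until $M$ is first reached. Apart from their ends, these segments lie in
the interiors of their hexagons, and two of them in the same hexagon can meet
only at $x_h$. We take them as spokes. Each link lies in two hexagons with a
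common point, so its diameter is less than $\da$.

Finally, $\C\sm G$ lies in a closed, connected, unbounded subset of the domain
$\C\sm T(M)$. For small $\da$ this subset misses $\partial D$, and therefore
misses $D$.
\end{proof}

\section{Main results}

\subsection{Positively oriented maps}

We begin with the boundary conditions of \cite{BO}.

\begin{defn}\label{scr}
Let $f$ be positively oriented and let $X$ be a non-separating continuum. Let
$Z_1,\dots,Z_n$, $n\ge0$, be pairwise disjoint non-separating continua such that
$f(X)\subset X\cup\bigcup Z_i$ and each $K_i=Z_i\cap X$ is a non-separating
continuum. The map $f$ \emph{scrambles the boundary of $X$} if $f(K_i)$ misses
$Z_i\sm X$ for every $i$. It does so \emph{strongly} if, for every $i$, either
$f(K_i)\subset K_i$ or $f(K_i)\cap Z_i=\0$.
\end{defn}

In the next four lemmas we assume that $f$ scrambles the boundary of $X$. Fix a
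point $x_0\in X$. For $w\notin X$, let $Y_w$ be the union of $X$ and all those
$Z_i$ which do not contain $w$.

\begin{lem}\label{angle}
The function $y\mapsto (y-w)/(x_0-w)$ has a unique argument $\al(\cdot,w)$ on
$Y_w$ which vanishes at $x_0$. As a function of $w$, $\al(y,w)$ is continuous on
$\C\sm X$ if $y\in X$, and on $\C\sm(X\cup Z_i)$ if $y\in Z_i$.
\end{lem}

\begin{proof}
By (A3) there is an argument on $X$, which we normalize at $x_0$. There is also
one on each $Z_i\subset Y_w$, which we normalize to agree with the first on the
connected set $K_i$. Since the $Z_i$ are disjoint, these arguments fit together.
Uniqueness follows from (A1).

Let $L$ be $X$ or $X\cup Z_i$, and let $w'$ be close to $w\notin L$. The
quotient of the functions belonging to $w'$ and $w$ is uniformly close to $1$ on
$L$. By (A1), its principal argument on $L$ is $\al(\cdot,w')-\al(\cdot,w)$.
This proves continuity.
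\end{proof}

Call a link $H$ of $X$, with ends $a$ and $b$, \emph{free} if $f(H)\cap H=\0$
and $H$ misses every $Z_i$ for which $Z_i\sm X$ contains $f(a)$ or $f(b)$. If
$H$ is free, runs from $a$ to $b$, and $w\in H^\circ$, then $f(a),f(b)\in Y_w$,
and we define $v(H)$ by
\begin{equation}\label{defv}
2\pi\,v(H)=\Delta_H(f-w)-\al(f(b),w)+\al(f(a),w).
\end{equation}
This number is an integer. By Lemma~\ref{angle} it depends continuously on
$w\in H^\circ$, so it does not depend on $w$.

\begin{lem}\label{small}
Suppose that
\begin{equation}\label{exit}
\text{each $K_i$ has a neighborhood $W_i$ with }
f(W_i\cap X)\cap(Z_i\sm X)=\0.
\end{equation}
If $X'\subset X$ is compact and contains no fixed point, then all sufficiently
small links of $X$ with ends in $X'$ are free.
\end{lem}

\begin{proof}
By compactness, a small set which meets $X'$ is disjoint from its image. The set
$X\sm W_i$ is at positive distance from $Z_i$. So a small link which meets $Z_i$
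has both ends in $W_i$, and they do not map into $Z_i\sm X$.
\end{proof}

The orientation of $f$ enters only in the next lemma.

\begin{lem}\label{sign}
If $H_j$ is a free link of a frame around $X$, then $v(H_j)\ge0$.
\end{lem}

\begin{proof}
We first choose $w\in H_j^\circ$ and a continuum $L\subset X$ such that
$a_j,a_{j+1}\in L$ and $f(L)\subset Y_w$. If $H_j^\circ$ has a point outside
$\bigcup Z_i$, let $w$ be such a point and let $L=X$. Otherwise the connected
set $H_j^\circ$ lies in a single $Z_i$, and then any $w\in H_j^\circ$ will do,
with $L=K_i$.

Now $\vp(z)=\al(f(z),w)$ is an argument of $(f(z)-w)/(x_0-w)$ on $L$. Continue
it along $\si_j$ and $\si_{j+1}$, and then, by (A2), to an open set
$U\supset L\cup\si_j\cup\si_{j+1}$. The connected set
$(L\cup\si_j\cup\si_{j+1})\sm\partial D$ lies in one component of
$U\cap\Int D$, from which $w_j$ and $w_{j+1}$ are accessible along the spokes.
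Hence there is an arc $\gamma\subset U$ from $w_{j+1}$ to $w_j$ which, except
for its ends, lies in $\Int D$. Then $Q_j$ followed by $\gamma$ is a
counterclockwise simple closed curve $S$ with $w\notin f(S)$. By \eqref{defv}
and \eqref{pos},
\[
2\pi\,v(H_j)=\Delta_{Q_j}(f-w)+\vp(w_j)-\vp(w_{j+1})=\Delta_S(f-w)\ge0.
\qedhere
\]
\end{proof}

\begin{lem}\label{sum}
If all links of a frame around $X$ are free, then
\[
\Ind(f,\partial D)=1+\sum_j v(H_j).
\]
\end{lem}

\begin{proof}
Put
\[
g(z,w)=\frac{f(z)-w}{x_0-w},\qquad
u_j=\al(f(a_j),w_j)+\Delta_{\si_j}(f-w_j).
\]
Fix $j$. The function $g$ is defined and non-zero on the product of intervals
$H_j\times H_j^\circ$, so it has an argument $\theta$ there. Both
$\theta(a_j,\cdot)$ and $\al(f(a_j),\cdot)$ are arguments of $g(a_j,\cdot)$ on
$H_j^\circ$, and we normalize $\theta$ so that they coincide. Then \eqref{defv}
says that
\[
\theta(a_{j+1},w)=\al(f(a_{j+1}),w)+2\pi\,v(H_j)\qquad(w\in H_j^\circ).
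\]
Moving the first variable out along the two spokes, we obtain
\[
\theta(w_j,w_j)=u_j,\qquad \theta(w_{j+1},w_{j+1})=u_{j+1}+2\pi\,v(H_j).
\]
Thus the argument of $g(z,z)$ changes by $u_{j+1}-u_j+2\pi\,v(H_j)$ along $Q_j$.
On summing over $j$, the terms $u_j$ cancel. It remains to note that
$g(z,z)=(f(z)-z)/(x_0-z)$ winds $\Ind(f,\partial D)-1$ times about $0$ as $z$
traverses $\partial D$.
\end{proof}

\begin{thm}[Blokh--Oversteegen]\label{fixpt}
A positively oriented map $f$ which strongly scrambles the boundary of a
non-separating continuum $X$ fixes a point of $X$.
\end{thm}

\begin{proof}
If $f(K_i)\subset K_i$ for some $i$, replace $X$ by $K_i$ and take $n=0$. So we
may assume that $f(K_i)\cap Z_i=\0$ for all $i$. Then \eqref{exit} holds with
$W_i=f^{-1}(\C\sm Z_i)$.

Suppose that $X$ contains no fixed point. By Lemmas~\ref{frame} and \ref{small}
there is a frame around $X$ whose links are free and whose disk $D$ contains no
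fixed point. Hence $\Ind(f,\partial D)=0$. But Lemmas~\ref{sign} and \ref{sum}
give $\Ind(f,\partial D)\ge1$, a contradiction.
\end{proof}

\subsection{Isolated fixed points}

The \emph{local index} of $f$ at an isolated fixed point is its index on a small
circle about that point. Recall that if $f$ has finitely many fixed points in a
disk $D$, none of them on $\partial D$, then their local indices add up to
$\Ind(f,\partial D)$.

The next definition is stated in \cite{BO} in terms of Bell's variation of a
link $H$ whose ends map into $X$. That variation is the winding number about
$w\in H^\circ$ of the path $f(H)$, closed up inside a simply connected domain
which contains $X$ and omits $w$ (a sector of Bell's triod). An argument of
$y-w$ on this domain agrees on $X$ with $\al(\cdot,w)$ up to a constant. Hence
the variation equals $v(H)$.

\begin{defn}\label{repel}
The map $f$ \emph{repels outside $X$} at a fixed point $p\in\partial X$ if there
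are a ray $R\subset\C\sm X$ from infinity landing at $p$, and disk neighborhoods
$E^1\supset E^2\supset\cdots$ of $p$ with intersection $\{p\}$, such that
$f(E^1\cap X)\subset X$ and, for every $l$,
\begin{enumerate}
\item $f(\ol{\partial E^l\sm X})\cap E^l=\0$;
\item some component $C$ of $\partial E^l\sm X$ meets $R$ and has
$v(\ol C)\ne0$.
\end{enumerate}
\end{defn}

(That $p$ is interior to the disks is left implicit in
\cite[Definition 3.18]{BO}, but is used in the proof given there.)

\begin{thm}[Blokh--Oversteegen]\label{locrot}
Let $f$ be a positively oriented map with isolated fixed points which scrambles
the boundary of a non-separating continuum $X$. Assume the following.
\begin{enumerate}
\item At every fixed point in $X$, the local index is $1$ and $f$ repels outside
$X$.
\item For every $i$, either $f(K_i)\cap Z_i=\0$, or $f(W_i\cap X)\subset X$ for
some neighborhood $W_i$ of $K_i$.
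\end{enumerate}
Then $X$ consists of a single point.
\end{thm}

\begin{proof}
Assumption (2) implies \eqref{exit}. Suppose that $X$ is non-degenerate, and let
$p_1,\dots,p_m$, $m\ge0$, be the fixed points in $X$. By Lemma~\ref{frame} there
is a disk $V$ with $X\subset\Int V$ which contains no other fixed point. We will
build a frame around $X$ with $D\subset V$, all of whose links are free, and $m$
of whose links have $v\ne0$. Lemmas~\ref{sign} and \ref{sum} then give
$\Ind(f,\partial D)\ge m+1$, whereas the local indices add up to $m$.

\smallskip
\noindent\textbf{Step 1.} \emph{Enlarging $X$.}
For each $p_k$ take the ray $R_k$, a disk $B_k$ of the sequence, and the
component $C_k$ of $\partial B_k\sm X$ provided by Definition~\ref{repel}. Choose
the $B_k$ so small that they are pairwise disjoint, and that $B_k$ lies in
$\Int V$, lies in the interior of the first disk of its sequence, and misses the
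rays $R_l$ with $l\ne k$. Let $R_k'$ be the part of $R_k$ from infinity to its
first point $c_k$ on $C_k$. The fixed point $p_k$ is not in $\ol{C_k}$, so a later
disk $E_k\subset B_k$ of the sequence misses $\ol{C_k}\cup R_k'$. The continuum
\[
M=X\cup\bigcup_k(C_k\cup E_k)
\]
satisfies $T(M)\subset\Int V$ and $R_k'\cap M=\{c_k\}$.

Let $\mathcal F$ be the family of the $2m$ pairwise disjoint compact sets
$\ol{C_k}$ and $\ol{\partial E_k\sm X}$. Each $F\in\mathcal F$ is disjoint from
its image, and the points of $X$ near $F$ map into $X$. Therefore every link of
$X$ in a sufficiently small neighborhood of $F$ is free.

\smallskip
\noindent\textbf{Step 2.} \emph{The frame.}
Take a frame around $M$ with $D\subset V$ and with links of diameter less than a
small $\da$. Its spokes start on $\partial M$, hence either in the compact set
$X'=X\sm\bigcup\Int E_k$, which contains no fixed point, or in $F\sm X$ for some
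$F\in\mathcal F$.

The ray $R_k'$ meets $\partial D$ within distance $\da$ of $M$. So, if $\da$ is
small, some spoke starts as near to $c_k$ as we wish. Not all spokes start at
the same point, for otherwise $X$ would have diameter at most $2\da$. Going
along $\partial D$ to the first spoke with a different starting point, we find a
link $J_k$ of the frame which is near $c_k$ and has two distinct ends on $C_k$.

For each $k$, prolong the two spokes of $J_k$ along $C_k$, away from each other,
until they reach $X$. Erase all other spokes which do not start in $X$. The
result is a frame around $X$ with the same disk $D$.

\smallskip
\noindent\textbf{Step 3.} \emph{The links.}
A new link which is also an old link has its ends in $X'$, so it is free by
Lemma~\ref{small}. Any other new link is made of pieces of consecutive old
links, each with an end in a member of $\mathcal F$, together with any
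prolongations of its spokes. Two consecutive old links in this chain share an
erased spoke, and for small $\da$ no old link meets two members of $\mathcal F$.
So the new link lies within $\da$ of a single $F\in\mathcal F$, and it is free by
Step 1.

Finally, the new link $\widehat J_k$ containing $J_k$ is obtained from $\ol{C_k}$
by substituting $J_k$ for the subarc between the ends of $J_k$. Fix a point
$w\ne c_k$ of $C_k$ and a round disk $O$ centered at $c_k$ with
$w\notin O\cup f(O)$, both independent of $\da$. For small $\da$, both $J_k$ and
that subarc lie in $O$. By (A1) the substitution does not change the increment
of the argument of $f-w$. Now \eqref{defv} gives
$v(\widehat J_k)=\pm v(\ol{C_k})\ne0$, as required.
\end{proof}

\section{Applications}

In the proof of Theorem~\ref{fixpt}, the map $f$ is evaluated only on the disk
$D$, and \eqref{pos} is applied only to curves in $D$. So the theorem holds for
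any map which is defined on an open set $G\supset X$ and satisfies \eqref{pos}
whenever $T(S)\subset G$. In particular, the proof covers the theorem of
Cartwright and Littlewood and its holomorphic analogue in the following local
form.

\begin{cor}
Let $X$ be a non-separating continuum. Let $f$ be a holomorphic map, or an
orientation preserving embedding, defined on an open set containing $X$. If
$f(X)\subset X$, or more generally if $f$ satisfies the boundary conditions of
Definition~\ref{scr} in their strong form, then $f$ fixes a point of $X$.
\end{cor}

\begin{proof}
In both cases $\frac1{2\pi}\Delta_S(f-w)$ is the number of solutions of $f(z)=w$
inside $S$, counted with multiplicity. Hence \eqref{pos} holds.
\end{proof}

For the consequences of Theorem~\ref{locrot} for puzzle-pieces and impressions
in polynomial Julia sets, we refer the reader to \cite[Section 4]{BO} and
\cite{BFMOT}.

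\end{document}
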